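\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A Short Proof for a Bayesian Game\\ without $\epsilon$-equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Abstract}\end{center}
Simon and Tomkowicz constructed a three player Bayesian game that has
non-measurable equilibria but no measurable $\frac1{1000}$-equilibrium. We give
short proofs of both statements for the same game, with $\frac1{32}$ in place of
$\frac1{1000}$. Non-existence follows from a counting inequality and the
intermediate value theorem. Existence follows from Nash's theorem and
compactness.

{\bf Key words}: Bayesian games, approximate equilibria, noise stability

\section{Introduction}

A player who has private information can judge a strategy either before or after
that information arrives. If, judged beforehand, no player can raise its
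expected payoff by more than $\epsilon$, the strategies form a {\em Harsanyi}
$\epsilon$-equilibrium. If no player can do so afterwards, whatever it has
learned, they form a {\em Bayesian} $\epsilon$-equilibrium. The first notion
needs measurable strategies, but it forgives large mistakes on small sets. The
second forgives no large mistakes, but it can make sense without measurability.

The model goes back to J.~Harsanyi (1967). P.~Milgrom and R.~Weber (1985)
obtained measurable equilibria under an absolute continuity condition on the
information. R.~Simon (2003) found a game all of whose equilibria are
non-measurable, and Z.~Hellman (2014) found one without measurable Bayesian
$\epsilon$-equilibria for small $\epsilon$. R.~Simon and G.~Tomkowicz (2018)
then proved the theorem that concerns us: there is a game on a Cantor set, with
three players and two actions each, that has no Harsanyi $\epsilon$-equilibrium
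for $\epsilon\le\frac1{1000}$, although it has a Bayesian equilibrium that is
pure almost everywhere. Later, T.~Batu, Simon and Tomkowicz (2021) and Simon and
Tomkowicz (2022) used more elaborate constructions to address two player games
and finitely additive measures.

We prove the theorem of 2018 again, for the original game and all
$\epsilon\le\frac1{32}$. We keep the plan of its authors, which is to show that
an approximate equilibrium nearly obeys a parity rule and that no measurable
function can do so. Their first step uses a case analysis and a quadratic
inequality; here it uses the triangle inequality and a linear count. Their
second step is an induction over cylinders of increasing depth, with error terms
for each cylinder. We replace it by a single comparison of two correlated
points: the parity rule forbids a certain continuous function to take the value
$\frac12$, yet that function starts below $\frac14$ and ends at $1$. They build
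the Bayesian equilibrium with two transfinite extension arguments and an
existence theorem for countable games. We obtain it directly from finite games.

The tools come from elsewhere. The continuous function is the noise stability of
a Boolean function; see I.~Benjamini, G.~Kalai and O.~Schramm (1999). D.~Aldous
and A.~Bandyopadhyay (2005) use two coupled copies to decide whether the
solution of a recursion on a tree is a measurable function of its inputs.
D.~Gamarnik and M.~Sudan (2017) vary a correlation continuously to reach a
forbidden overlap, in their work on independent sets. The compactness argument
is of the kind used by N.~de Bruijn and P.~Erd\H{o}s (1951) to colour infinite
graphs.

Section 2 describes the game. Section 3 excludes Harsanyi
$\frac1{32}$-equilibria, Section 4 produces the Bayesian equilibrium, and
Section 5 raises two questions.

\section{The Game}

The game is that of Simon and Tomkowicz (2018), with the same payoffs.

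Let $G^+$ be the set of finite words in the letters $T_1,T_2$, including the
empty word $e$. Give $X=\{0,1\}^{G^+}$ the measure $m$ under which the
coordinates $x^U$ are independent fair bits. A word $U$ acts on $X$ by
$(Ux)^V=x^{UV}$. Put $s(x)=(-1)^{x^e}$. Then $s(x)$, $T_1x$ and $T_2x$ are read
from disjoint sets of coordinates, and $T_1,T_2$ preserve $m$. The {\em twin}
$x'$ of $x$ is obtained by changing the coordinate $x^e$ alone; this map also
preserves $m$. Throughout, measurability may be understood with respect to
either the Borel sets or their completion.

The state space is $\Omega=\{r,g\}\times X$, and the common prior is the product
of a fair coin and $m$. The players $G_0,R_1,R_2$ are numbered $0,1,2$. Each is
told a point of $X$, its {\em type}, and nothing else:
\begin{itemize}
\item at a red state $(r,x)$ all three are told $x$;
\item at a green state $(g,x)$ they are told $x$, $T_1x$, $T_2x$ respectively.
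\end{itemize}
Each player's type has distribution $m$ and is independent of the colour.
Accordingly every type gives probability $\frac12$ to each colour.

Player $G_0$ chooses ${\bf b_0}$ or ${\bf b_1}$, and each $R_i$ chooses
${\bf a_0}$ or ${\bf a_1}$. Player $R_i$ gets nothing at green states. At
$(r,x)$ it gets twice the entry below, where a column lists the action of $G_0$
and its own action.
\[
\begin{array}{cc|cccc}
 & & {\bf b_0a_0}&{\bf b_0a_1}&{\bf b_1a_0}&{\bf b_1a_1}\\ \hline
x^e=0 & R_1 & 300&0&0&100\\
      & R_2 & 100&0&0&300\\ \hline
x^e=1 & R_1 & 100&0&0&300\\
      & R_2 & 300&0&0&100
\end{array}
\]
Player $G_0$ gets nothing at red states. At $(g,x)$ it gets twice the entry
below, where a column lists the actions of $R_1$ and $R_2$.
\[
\begin{array}{cc|cccc}
 & & {\bf a_0a_0}&{\bf a_0a_1}&{\bf a_1a_0}&{\bf a_1a_1}\\ \hline
x^e=0 & {\bf b_0} & 1000&0&0&2000\\
      & {\bf b_1} & 0&1000&2000&0\\ \hline
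x^e=1 & {\bf b_0} & 0&1000&2000&0\\
      & {\bf b_1} & 2000&0&0&1000
\end{array}
\]
The factor two cancels the probability of the colour, so the tables give the
expected payoffs of a player of type $x$.

We write a strategy of player $i$ as a function $f_i:X\to[-1,1]$, meaning that
type $x$ plays the action with index $0$ with probability $(1+f_i(x))/2$. It is
{\em pure} at $x$ if $|f_i(x)|=1$. Let $\Delta_i(x)$ be the expected payoff of
that type from action $0$ minus its expected payoff from action $1$. With the
abbreviations
\[
u=f_1(T_1x),\qquad v=f_2(T_2x),
\]
which have the same values at $x$ and at its twin, the tables give
\[
\begin{aligned}
\Delta_1(x)&=100\,(2f_0(x)+s(x)),\\
\Delta_2(x)&=100\,(2f_0(x)-s(x)),
\end{aligned}
\qquad
\Delta_0(x)=\begin{cases}
\phantom{-}500\,v(3u-1)&\text{if } x^e=0,\\
-500\,u(3v+1)&\text{if } x^e=1.
\end{cases}
\]
(Both sides are affine in each of $f_0(x),u,v$, so it is enough to check the
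values $\pm1$.)

Set $\sgn 0=1$. The strategy $\sgn\Delta_i$ is a best reply at every type, and
it is measurable if $f_0,f_1,f_2$ are. By switching to it, type $x$ gains
\[
L_i(x)=\tfrac12\,|\Delta_i(x)|\,\big(1-f_i(x)\sgn\Delta_i(x)\big).
\]
Thus $(f_0,f_1,f_2)$ is a Bayesian equilibrium exactly when every $L_i$ vanishes
identically. It is a Harsanyi $\epsilon$-equilibrium exactly when it is
measurable and $\int L_i\,dm\le\epsilon$ for every $i$.

\section{No Harsanyi $\frac1{32}$-equilibria}

A function $F:X\to\{-1,1\}$ obeys the {\em parity rule} at $x$ if
\[
F(x)=s(x)\,F(T_1x)\,F(T_2x).
\]
Given strategies, define the sets where player $i$ is {\em mixing} and where it
is {\em nearly indifferent} by
\[
M_i=\{x: |f_i(x)|<\tfrac23\},\qquad I_i=\{x:|\Delta_i(x)|<\tfrac{100}3\}.
\]
We begin with a version of the first lemma of Simon and Tomkowicz.

{\bf Lemma 1:} (a) The sets $I_1$ and $I_2$ are disjoint. If $x\notin M_0$, then
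for $i=1,2$ we have $x\notin I_i$ and $\sgn\Delta_i(x)=\sgn f_0(x)$.

(b) If both of $|u|,|v|$ are at least $\frac23$, then $x\notin I_0$ and
$\sgn\Delta_0(x)=s(x)\sgn(uv)$. If at least one of them is, then $x$ and $x'$
are not both in $I_0$.

{\bf Proof:} (a) We always have $|\Delta_1-\Delta_2|=200$, and outside $M_0$ we
have $|2f_0|\ge|s|+\frac13$.

(b) If $|w|\ge\frac23$, then $3w\pm1$ has the sign of $w$ and absolute value at
least $1$. This gives the first claim. It also shows that
$|v(3u-1)|+|u(3v+1)|$ is at least $|v|+|v+\frac13|$ when $|u|\ge\frac23$, and at
least $|u-\frac13|+|u|$ when $|v|\ge\frac23$. Both bounds are at least
$\frac13$, so $|\Delta_0(x)|+|\Delta_0(x')|\ge\frac{500}3$. \hfill$\Box$

Up to mistakes, part (a) says that $R_1$ and $R_2$ together mix no more often
than $G_0$, and part (b) says that together they mix at least twice as often. So
mixing must be rare.

{\bf Lemma 2:} In a Harsanyi $\epsilon$-equilibrium with $\epsilon>0$, the
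function $F=\sgn f_0$ breaks the parity rule on a set of measure less than
$2\epsilon$.

{\bf Proof:} Let $E_i=\{x\notin I_i: f_i(x)\sgn\Delta_i(x)<\frac23\}$ be the set
of mistakes of player $i$. On it
$L_i\ge\frac12\cdot\frac{100}3\cdot\frac13=\frac{50}9$, so
$m(E_i)\le\eta:=\frac9{50}\epsilon$. Outside $I_i\cup E_i$ the player is not
mixing and $\sgn f_i=\sgn\Delta_i$. In particular $m(M_i)\le m(I_i)+\eta$.

Lemma 1(a) gives $m(I_1)+m(I_2)\le m(M_0)$. Lemma 1(b) gives
\[
{\bf 1}_{I_0}(x)+{\bf 1}_{I_0}(x')\le{\bf 1}_{M_1}(T_1x)+{\bf 1}_{M_2}(T_2x),
\]
which integrates to $2m(I_0)\le m(M_1)+m(M_2)$. Therefore
\[
2m(M_0)\ \le\ m(M_1)+m(M_2)+2\eta\ \le\ m(M_0)+4\eta,
\]
and so $m(M_0)\le4\eta$.

Now suppose that $x\notin E_0$ and that $T_ix\notin M_0\cup E_i$ for $i=1,2$. By
Lemma 1(a), $u$ and $v$ have absolute value at least $\frac23$ and signs
$F(T_1x)$ and $F(T_2x)$. By Lemma 1(b), $F$ obeys the parity rule at $x$. The
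excluded points have measure at most $\eta+2(4\eta+\eta)=11\eta<2\epsilon$.
\hfill$\Box$

The next lemma does not involve the game.

{\bf Lemma 3:} Every measurable $F:X\to\{-1,1\}$ breaks the parity rule on a set
of measure at least $\frac1{16}$.

{\bf Proof:} For $t\in[0,1]$, choose $x$ according to $m$, and obtain $y$ from
$x$ by changing each coordinate independently with probability $(1-t)/2$. Let
$\rho_F(t)$ be the expectation of $F(x)F(y)$. Since $y$ also has distribution
$m$, every measurable $H:X\to\{-1,1\}$ satisfies
\begin{equation}\label{close}
|\rho_F(t)-\rho_H(t)|\le4\,m(F\ne H)\qquad\text{for all }t.
\end{equation}
The right side can be made arbitrarily small with $H$ depending on finitely many
coordinates, and then $\rho_H$ is a polynomial. Hence $\rho_F$ is continuous on
$[0,1]$.

Next take $H(x)=s(x)F(T_1x)F(T_2x)$. The pairs $(s(x),s(y))$, $(T_1x,T_1y)$ and
$(T_2x,T_2y)$ are independent, the last two are distributed like $(x,y)$, and
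$s(x)s(y)$ has expectation $t$. So $\rho_H(t)=t\rho_F(t)^2$. If
$m(F\neq H)<\frac1{16}$, then (\ref{close}) gives
\[
\rho_F(t)<t\,\rho_F(t)^2+\tfrac14\qquad\text{for all }t\in[0,1].
\]
It follows that $\rho_F(0)<\frac14$ and that $\rho_F$ never equals $\frac12$.
As $\rho_F(1)=1$, this contradicts the intermediate value theorem. \hfill$\Box$

{\bf Theorem 1:} The game has no Harsanyi $\epsilon$-equilibrium for any
$\epsilon\le\frac1{32}$.

{\bf Proof:} Such an equilibrium would be a Harsanyi $\frac1{32}$-equilibrium.
By Lemma 2, $\sgn f_0$ would break the parity rule on a set of measure less than
$\frac1{16}$, contrary to Lemma 3. \hfill$\Box$

\section{Bayesian equilibria}

As in Simon and Tomkowicz (2018), let $N$ be the set of $x$ such that $Ux=Vx$
for some words $U\ne V$. This set is null. For fixed $U\neq V$, each of the
equations $x^{UW}=x^{VW}$, $W\in G^+$, involves two different coordinates, and
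no coordinate occurs in more than two equations. So infinitely many of the
equations involve disjoint pairs of coordinates, and these hold independently
with probability $\frac12$ each. A union over the countably many pairs $U,V$
gives $m(N)=0$.

We use the theorem of J.~Nash (1951) that a game with finitely many players,
each with finitely many actions, has an equilibrium in mixed strategies.

{\bf Theorem 2:} The game has a Bayesian equilibrium, defined on all of
$\Omega$, that is pure at every type outside $N$ and hence almost everywhere. No
Bayesian equilibrium of the game is measurable.

{\bf Proof:} By Tychonoff's theorem the space $([-1,1]^X)^3$ of all strategy
triples is compact. For finite $S\subset X$, let $K_S$ consist of the triples
that are pure outside $N$ and have $L_0=L_1=L_2=0$ on $S$. This set is closed,
because $L_i(x)=\frac12(|\Delta_i(x)|-f_i(x)\Delta_i(x))$ is a continuous
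function of at most three coordinates of the triple. A point common to all the
$K_S$ is the required equilibrium. Since $K_S\cap K_{S'}=K_{S\cup S'}$, it is
enough to show that each $K_S$ is non-empty.

Put $f_0=f_1=f_2=1$ outside $S$. Treat each pair $(i,x)$ with $x\in S$ as a
separate player, who acts for player $i$ of type $x$ and receives the expected
payoff of that type. A Nash equilibrium of this finite game defines the $f_i$ on
$S$ so that all the $L_i$ vanish there.

It remains to show that the set $Z\subseteq S$ of points where some $f_i$ is not
pure lies in $N$. If $f_i$ is not pure at a point, then $\Delta_i$ vanishes at
that point. So for $x\in Z$, Lemma 1(a) shows that $f_0$ is not pure at $x$, and
Lemma 1(b) then shows that $T_1x\in Z$ or $T_2x\in Z$. Starting from $x$, we can
therefore keep applying $T_1$ or $T_2$ without leaving the finite set $Z$. Some
point is visited twice, which means that $x\in N$.

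Finally, a measurable Bayesian equilibrium would be a Harsanyi $0$-equilibrium,
and Theorem 1 excludes this. \hfill$\Box$

\section{Conclusion: open questions}

For which $\epsilon$ does this game have a Harsanyi $\epsilon$-equilibrium? We
chose the constants to keep the arithmetic short and do not expect $\frac1{32}$
to be sharp. A first step would be to find the best constant in Lemma 3.

Is there an equally short argument for a game whose information sets are all
finite? By a theorem of Z.~Hellman and Y.~J.~Levy (2021), the common knowledge
relation of such an example cannot be hyperfinite, so actions of non-amenable
groups are the natural candidates. The continuity of $\rho_F$ holds for any
countable set of coordinates. The identity $\rho_H=t\rho_F^2$ would need a
replacement, because invertible shifts do not read disjoint sets of coordinates.

\section{References}

\begin{description}

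\item[Aldous, D. and Bandyopadhyay, A. (2005)] A Survey of Max-Type Recursive
Distributional Equations, {\em Annals of Applied Probability}, Vol. 15,
pp. 1047--1110.

\item[Batu, T., Simon, R. S. and Tomkowicz, G. (2021)] A Continuous Paradoxical
Colouring Rule Using Group Action, arXiv:2106.02084.

\item[Benjamini, I., Kalai, G. and Schramm, O. (1999)] Noise Sensitivity of
Boolean Functions and Applications to Percolation, {\em Publications
Math\'ematiques de l'IH\'ES}, Vol. 90, pp. 5--43.

\item[de Bruijn, N. G. and Erd\H{o}s, P. (1951)] A Colour Problem for Infinite
Graphs and a Problem in the Theory of Relations, {\em Indagationes
Mathematicae}, Vol. 13.

\item[Gamarnik, D. and Sudan, M. (2017)] Limits of Local Algorithms over Sparse
Random Graphs, {\em Annals of Probability}, Vol. 45, pp. 2353--2376.

\item[Harsanyi, J. (1967)] Games with Incomplete Information Played by Bayesian
Players, {\em Management Science}, Vol. 14, pp. 159--182.

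\item[Hellman, Z. (2014)] A Game with No Bayesian Approximate Equilibria,
{\em Journal of Economic Theory}, Vol. 153, pp. 138--151.

\item[Hellman, Z. and Levy, Y. J. (2021)] Equilibria Existence in Bayesian
Games: Climbing the Countable Borel Equivalence Relation Hierarchy,
{\em Mathematics of Operations Research}, doi:10.1287/moor.2021.1135.

\item[Milgrom, P. and Weber, R. (1985)] Distributional Strategies for Games with
Incomplete Information, {\em Mathematics of Operations Research}, Vol. 10,
pp. 619--632.

\item[Nash, J. (1951)] Non-Cooperative Games, {\em Annals of Mathematics},
Vol. 54, pp. 286--295.

\item[Simon, R. S. (2003)] Games of Incomplete Information, Ergodic Theory, and
the Measurability of Equilibria, {\em Israel Journal of Mathematics}, Vol. 138,
pp. 73--92.

\item[Simon, R. S. and Tomkowicz, G. (2018)] A Bayesian Game without
$\epsilon$-equilibria, {\em Israel Journal of Mathematics}, Vol. 227,
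pp. 215--231. Our references to its contents follow arXiv:1702.02090.

\item[Simon, R. S. and Tomkowicz, G. (2022)] A Measure Theoretic Paradox from a
Continuous Colouring Rule, arXiv:2203.11158.

\end{description}

\end{document}
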